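\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Solve}{\textsc{Solve}}

\title{First- and Second-order Methods for Cohypomonotone\\ Minimax Optimization Beyond the $1/L$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonconvex-nonconcave min-max problems with a $\rho$-cohypomonotone operator. Known first-order guarantees for this class require $\rho<1/L_1$, where $L_1$ is the Lipschitz constant of the gradient, and it has been conjectured that this threshold cannot be crossed. We show that there is no threshold. For every $\rho$, a method that uses only gradients and proximal maps of the constraints reaches residual $\varepsilon$ in $\bigO(1/\varepsilon)$ calls, with polynomial dependence on $\rho L_1$ and no dependence on the dimension. For unconstrained problems with a Lipschitz Hessian, we also give a second-order method with complexity $\bigO(\varepsilon^{-2/5})$. In that setting, both orders attain the optimal complexity of the monotone case up to an additive term independent of $\varepsilon$. The main tool is a potential function showing that alternating gradient descent and ascent steps inverts every bi-Lipschitz gradient map. Finally, we prove that the conjectured threshold is exact under the weak Minty condition, where $\rho=1/L_1$ already forces exponentially many queries.
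\end{abstract}

\section{Introduction}

The subject of this paper is the composite min-max problem
\begin{equation}\label{eq:minmax}
\min_{x\in\R^{d_x}}\ \max_{y\in\R^{d_y}}\ f(x,y)+h_1(x)-h_2(y),
\end{equation}
where $f$ is smooth and $h_1,h_2$ are proper closed convex functions, such as indicators of constraint sets. We do not assume that $f$ is convex in $x$ or concave in $y$. The goal is to find a point at which the first-order optimality conditions hold up to a residual $\varepsilon$.

The convex-concave case is now well understood. The optimal first-order complexity is $\Theta(1/\varepsilon)$ \cite{YR21}. Second-order methods reach duality gap $\varepsilon$ in $\bigO(\varepsilon^{-2/3})$ iterations \cite{MS12}, and Jiang, Kavis, Jin, Sanghavi and Mokhtari \cite{JKJSM24} obtained this rate with one linear system per iteration. More recently, anchoring has led to the second-order complexity $\bigO(\varepsilon^{-2/5})$, with matching lower bounds \cite{ZWZ26,ZCP26,JY26,LZZ26}.

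Without convexity, min-max problems are intractable in general \cite{DSZ21}, and much of the literature measures the loss of monotonicity by a parameter $\rho\ge0$. The two standard conditions are $\rho$-cohypomonotonicity \cite{CP04,BMW21} and the more permissive $\rho$-weak Minty condition \cite{DDJ21}. Writing $L_1$ for the Lipschitz constant of $\nabla f$, the range covered by first-order methods has grown from $\rho<1/(8L_1)$ \cite{DDJ21} to $\rho<1/(2L_1)$ \cite{LK21,PLP22,COZ24}, and then to $\rho<1/L_1$ in the work of Alacaoglu, Kim and Wright \cite{AKW24}. That work treats both conditions and records the conjecture that first-order methods cannot tolerate values of $\rho$ above $1/L_1$. The higher-order guarantees that we know of assume the Minty condition \cite{LJ25} or a variant with a small parameter \cite{VB23}.

The restriction $\rho L_1<1$ is fragile. If $f$ has constants $\rho>0$ and $L_1$, then $f(x,y)+Kf(x',y')$ with $K\ge1$ has constants $\rho$ and $KL_1$. Thus two copies of an easy game, played for different stakes, can violate it. The exact proximal point method does converge for every cohypomonotone problem, provided that its step size exceeds $2\rho$ \cite{CP04,GTHG23}. However, such a large proximal step is itself a nonmonotone problem. Existing methods of either order control their approximation error by keeping the step size small enough, which is no longer possible here.

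\medskip\noindent\textbf{Our Contributions.} We disprove the conjecture for cohypomonotone min-max problems and prove it for the weak Minty condition. Below, $R$ bounds the initial distance to a solution, $L_2$ is the Lipschitz constant of the Hessian when there is one, and $\kappa=\max\{1,\rho L_1\}$.
\begin{enumerate}
\item For every $\rho$, we solve the cohypomonotone problem \eqref{eq:minmax} with $\bigO(\kappa\log(2\kappa)(\kappa+L_1R/\varepsilon))$ gradient and proximal calls. Only the gradient of $f$ needs to be Lipschitz. For unconstrained problems with a Lipschitz Hessian, the leading term improves to $\bigO(L_1R/\varepsilon)$, with no dependence on $\rho$.
\item For every $\rho$, we solve unconstrained problems with $\bigO(1+(\rho L_2R)^2+(L_2R^2/\varepsilon)^{2/5})$ second-order calls and linear systems. The leading term is optimal already for $\rho=0$. This result also covers operators that do not come from a min-max problem.
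\item At $\rho=1/L_1$, weak Minty min-max problems require exponentially many queries in the dimension, for randomized algorithms with any local oracle. We also observe that the first result needs the min-max structure: general cohypomonotone operators admit no dimension-free first-order method at $\rho=1/L_1$.
\end{enumerate}

\section{Preliminaries}

Write $z=(x,y)\in\R^d$ and $S=\mathrm{diag}(I_{d_x},-I_{d_y})$, and define
\[
F(z)=S\nabla f(z),\qquad H(z)=\partial h_1(x)\times\partial h_2(y).
\]
We call $(z,v)$ a \emph{graph pair} if $v\in F(z)+H(z)$, and an \emph{$\varepsilon$-solution} if in addition $\|v\|\le\varepsilon$. When $H=0$, this means $\|\nabla f(z)\|\le\varepsilon$. A \emph{first-order call} evaluates $F$ or $(I+\alpha H)^{-1}$, which consists of the proximal maps of $\alpha h_1$ and $\alpha h_2$. A \emph{second-order call} evaluates $F$ and its Jacobian $F'$. Norms are Euclidean or spectral. From here on, $\bigO(\cdot)$ hides absolute constants only.

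\begin{assumption}\label{asm:cohypo}
The operator $F+H$ is $\rho$-cohypomonotone, that is,
\begin{equation}\label{eq:cohypo}
\ip{v-v'}{z-z'}\ge-\rho\|v-v'\|^2\qquad\text{for all graph pairs }(z,v),(z',v').
\end{equation}
Moreover, there is a graph pair $(z^*,0)$ with $\|z_0-z^*\|\le R$, where $z_0$ is the initial point.
\end{assumption}

\begin{assumption}\label{asm:L1}
The operator $F$ is $L_1$-Lipschitz on $\R^d$.
\end{assumption}

\begin{assumption}\label{asm:L2}
We have $H=0$, and $F'$ is $L_2$-Lipschitz on $\R^d$.
\end{assumption}

Convex-concave problems satisfy \eqref{eq:cohypo} with $\rho=0$. The \emph{weak Minty} condition asks for \eqref{eq:cohypo} only when $(z',v')=(z^*,0)$. Both conditions remain true when $\rho$ is increased. In the first-order results we may therefore assume $\rho\ge1/L_1$, so that $\kappa=\rho L_1$. We will use the following well-known consequence of \eqref{eq:cohypo}.

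\begin{lemma}\label{lem:expansive}
If $\eta\ge2\rho$, then $\|(z+\eta v)-(z'+\eta v')\|\ge\|z-z'\|$ for all graph pairs $(z,v),(z',v')$.
\end{lemma}
\begin{proof}
By \eqref{eq:cohypo}, the square of the left-hand side is at least $\|z-z'\|^2+\eta(\eta-2\rho)\|v-v'\|^2$.
\end{proof}

\section{Background on anchored proximal methods}

Condition \eqref{eq:cohypo} says that the pairs $(z+\rho v,v)$ form a monotone graph. One can therefore run an anchored (Halpern-type) proximal method in the variable $z+\rho v$. In the original variables, each step asks for a graph pair $(z,v)$ such that
\begin{equation}\label{eq:sub}
\|z+\eta v-c\|\le\zeta,
\end{equation}
where the center $c$, the step size $\eta>\rho$ and the tolerance $\zeta$ are given.

If $\eta L_1<1$, then $I+\eta(F+H)$ is strongly monotone and \eqref{eq:sub} is easy. The requirement $\rho<\eta<1/L_1$ is the source of the threshold in \cite{AKW24}. Second-order methods for monotone problems, including \cite{JKJSM24}, rely on the invertibility of $I+\eta F'(z)$ for all $\eta>0$. Under \eqref{eq:cohypo}, this matrix can be singular when $\eta\le\rho$.

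We will always take $\eta\ge2\rho$ and solve \eqref{eq:sub} using only the expansiveness in Lemma~\ref{lem:expansive}. The natural tool is Hamiltonian gradient descent, which minimizes the squared residual \cite{ALW21}. Its analysis needs a Lipschitz Hessian, because otherwise the squared residual is not smooth. Removing this requirement is the main step of our work.

\section{Proposed algorithms}

Algorithm~\ref{alg:main} has a first-order version, Option (I), and a second-order version, Option (II). The routine $\Solve(c,\eta,p,\zeta)$ starts from a prediction $p$ and returns a graph pair satisfying \eqref{eq:sub}. The outer loop is adapted from the monotone methods of \cite{ZWZ26,ZCP26,JY26}. In particular, we follow \cite{ZCP26} in predicting with the previous residual and amortizing the prediction errors.

\begin{algorithm}[t]
\caption{Large-step Anchored Method}\label{alg:main}
\begin{algorithmic}[1]
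\STATE \textbf{Input:} $z_0$, $R$, $\rho$, $\varepsilon$, and either $L_1\ge1/\rho$ for Option (I) or $L_2>0$ for Option (II)
\STATE Set $\lambda=0$ for (I) and $\lambda=1/(L_2R)$ for (II), and define
\[
\beta_k=\frac{24}{k+47},\qquad t_k=\rho\,(k+47)+\lambda\,(k+47)^{5/2},\qquad \zeta_k=\frac14\beta_k^{3/2}R
\]
\STATE $(z_1,v_1)=\Solve(z_0,\ \rho+t_1,\ z_0,\ R)$
\FOR{$k=1,2,\dots$}
\STATE If $\|v_k\|\le\varepsilon$, return $(z_k,v_k)$
\STATE $\eta_k=\rho+\beta_kt_{k+1},\qquad c_k=\beta_kz_0+(1-\beta_k)(z_k+\rho v_k),\qquad p_k=c_k-\eta_kv_k$
\STATE $(z_{k+1},v_{k+1})=\Solve(c_k,\eta_k,p_k,\zeta_k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{The first-order solver (Option I).} Set $\alpha=1/(16L_1)$ and $\tilde F(z)=F(z)+(z-c)/\eta$. For $q\in\R^d$, two first-order calls give
\begin{equation}\label{eq:maps}
\begin{aligned}
z(q)&=(I+\alpha H)^{-1}(q), & n(q)&=(q-z(q))/\alpha,\\
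g(q)&=S\bigl(\tilde F(z(q))+n(q)\bigr),\qquad & W(q)&=q+\alpha\tilde F(z(q)).
\end{aligned}
\end{equation}
The solver keeps a main point $q$ and a probe $\hat q$. Starting from $q_0=\hat q_0=p-\alpha\tilde F(p)$, it iterates
\begin{equation}\label{eq:solverI}
q_{j+1}=q_j-\frac{\alpha}{64}\bigl(g(q_j)-g(\hat q_j)\bigr),\qquad
\hat q_{j+1}=\hat q_j-\Bigl(W(\hat q_j)-W(q_j)+\frac{\alpha}{8}g(q_j)\Bigr).
\end{equation}
Once $\eta\|g(q_j)\|\le\zeta$, it returns $z=z(q_j)$ and $v=F(z)+n(q_j)$. This is a graph pair, and it satisfies \eqref{eq:sub} because $z+\eta v-c=\eta Sg(q_j)$.

\medskip\noindent\textbf{The second-order solver (Option II).} Set $G(z)=z+\eta F(z)-c$, $M=\eta L_2$ and $J=G'(p)$. The first stage computes
\begin{equation}\label{eq:LM}
s_j=-(J^\top J+4^jI)^{-1}J^\top G(p),\qquad j=0,1,\dots,
\end{equation}
until $M\|G(p+s_j)\|\le2\cdot4^j$. The second stage starts from $z=p+s_j$ and, while $\|G(z)\|>\zeta$, takes the damped Newton step
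\begin{equation}\label{eq:damped}
z\leftarrow z-\frac{G'(z)^{-1}G(z)}{M\|G(z)\|}.
\end{equation}
The solver returns $(z,F(z))$. The first stage is a variant of Nesterov's modified Gauss--Newton step \cite{Nes07}, and the step length in the second is that of Polyak and Tremba \cite{PT20}.

\section{Main ideas behind the updates}\label{sec:ideas}

\textbf{Rationale behind Option I.} Consider a differentiable function $\varphi$ whose gradient is bi-Lipschitz:
\begin{equation}\label{eq:bilip}
\mu\|a-a'\|\le\|\nabla\varphi(a)-\nabla\varphi(a')\|\le\Lambda\|a-a'\|\qquad\text{for all }a,a'\in\R^d.
\end{equation}
No convexity or concavity is assumed in any direction. We look for a substitute for $\|\nabla\varphi\|^2$ that obeys a descent inequality. With $\sigma=1/(4\Lambda)$, define
\begin{equation}\label{eq:potential}
\begin{gathered}
b(a)=a-\sigma\nabla\varphi(a),\qquad D(a)=\nabla\varphi(a)-\nabla\varphi(b(a)),\\
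P(a)=\varphi(a)-\varphi(b(a))-\frac\sigma2\|\nabla\varphi(a)\|^2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:potential}
Under \eqref{eq:bilip}, the following hold for all $a,\Delta\in\R^d$:
\begin{enumerate}[(a)]
\item $\frac38\sigma\|\nabla\varphi(a)\|^2\le P(a)\le\frac58\sigma\|\nabla\varphi(a)\|^2$;
\item $P(a+\Delta)\le P(a)+\ip{D(a)}{\Delta}+\frac14\|D(a)\|\|\Delta\|+\frac43\Lambda\|\Delta\|^2$;
\item $\|D(a)\|^2\ge\frac{2\mu^2}{5\Lambda}P(a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $g=\nabla\varphi(a)$ and $b=b(a)$. Smoothness gives
\[
\bigl|\varphi(a)-\varphi(b)-\sigma\|g\|^2\bigr|\le\tfrac12\Lambda\sigma^2\|g\|^2=\tfrac18\sigma\|g\|^2,
\]
which is (a). For (b), let $g'=\nabla\varphi(a+\Delta)$ and $\Delta_b=b(a+\Delta)-b=\Delta-\sigma(g'-g)$. We have
\begin{align*}
\varphi(a+\Delta)-\varphi(a)&\le\ip{g}{\Delta}+\tfrac\Lambda2\|\Delta\|^2,\\
\varphi(b)-\varphi(b+\Delta_b)&\le-\ip{\nabla\varphi(b)}{\Delta_b}+\tfrac\Lambda2\|\Delta_b\|^2,\\
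\tfrac\sigma2\|g\|^2-\tfrac\sigma2\|g'\|^2&\le-\sigma\ip{g}{g'-g}.
\end{align*}
The three inner products add up to $\ip{D(a)}{\Delta_b}$. Since $\|\Delta_b-\Delta\|\le\frac14\|\Delta\|$ and $\frac12(1+\frac{25}{16})\le\frac43$, part (b) follows. Finally, \eqref{eq:bilip} gives $\|D(a)\|\ge\mu\sigma\|g\|$, and (c) follows from (a).
\end{proof}

The choice $\Delta=-\sigma D(a)$ is a gradient descent step followed by a gradient ascent step.

\begin{corollary}\label{cor:updown}
Under \eqref{eq:bilip}, the iteration
\begin{equation}\label{eq:updown}
b_j=a_j-\sigma\nabla\varphi(a_j),\qquad a_{j+1}=b_j+\sigma\nabla\varphi(b_j)
\end{equation}
satisfies $\|\nabla\varphi(a_j)\|^2\le\frac53\bigl(1-\frac{\mu^2}{24\Lambda^2}\bigr)^j\|\nabla\varphi(a_0)\|^2$ from every starting point.
\end{corollary}
\begin{proof}
Parts (b) and (c) give $P(a_{j+1})\le P(a_j)-\frac5{12}\sigma\|D(a_j)\|^2\le(1-\frac{\mu^2}{24\Lambda^2})P(a_j)$. Now apply (a).
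\end{proof}

Steps of alternating sign were used by Shugart and Altschuler \cite{SA25} for bilinear, quadratic and convex-concave problems, and they interpreted such steps as finite differences of Hamiltonian-type methods. What is new here is the global guarantee under \eqref{eq:bilip} alone. The potential $P$ is the difference between an upper Moreau envelope of $\varphi$ and $\varphi$ itself, evaluated at $b(a)$. Differences of envelopes have also been used for smoothing in difference-of-convex programming \cite{SS23}.

To handle constraints, we pass to the saddle envelope of the subproblem (see \cite{GLWM23}), parametrized through Robinson's normal map \cite{Rob92}. The remaining proofs for this section are in Appendix~\ref{app:ideas}.

\begin{lemma}\label{lem:envelope}
Let Assumptions~\ref{asm:cohypo} and~\ref{asm:L1} hold and let $\eta\ge\max\{2\rho,1/L_1\}$. Then $W-I$ is $\frac18$-Lipschitz and $W$ is a bijection. Moreover, there is a function $\varphi$ with $\nabla\varphi(W(q))=g(q)$ for all $q$, and it satisfies \eqref{eq:bilip} with $\mu=1/(2\eta)$ and $\Lambda=2/\alpha$.
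\end{lemma}

We can evaluate $\nabla\varphi$ at $W(q)$, but we cannot invert $W$ exactly. The second update in \eqref{eq:solverI} therefore lets $W(\hat q)$ track the point $b(W(q))$, while the first takes the step suggested by Proposition~\ref{prop:potential}.

\begin{proposition}\label{prop:solverI}
In the setting of Lemma~\ref{lem:envelope}, there is a unique graph pair with $z^\sharp+\eta v^\sharp=c$. With $r=\|p-z^\sharp\|$, the first-order solver stops after $\bigO\bigl((\eta L_1)^2\log(2+\eta L_1r/\zeta)\bigr)$ first-order calls.
\end{proposition}

\noindent\textbf{Rationale behind Option II.} Lemma~\ref{lem:expansive} gives $\|G'(z)^{-1}\|\le1$, so each damped Newton step lowers $\|G\|$ by $1/(2M)$. Without a Lipschitz gradient, $\|G(p)\|$ can be huge even when $p$ is close to the solution. The first stage turns a small distance into a small residual.

\begin{proposition}\label{prop:solverII}
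Let Assumptions~\ref{asm:cohypo} and~\ref{asm:L2} hold, and let $\eta>0$, $\eta\ge2\rho$ and $\zeta\ge1/(\eta L_2)$. Then $G$ has a unique zero $z^\sharp$. With $r=\|p-z^\sharp\|$, the second-order solver stops after $\bigO(1+(\eta L_2r)^2)$ second-order calls and linear systems.
\end{proposition}

\noindent\textbf{Rationale behind the outer loop.} Both costs depend on the quality of the prediction. Let $r_k$ be the distance from $p_k$ to the exact solution of the $k$th subproblem, and let $r_0$ be the corresponding distance in the initial call. The next result shows that, on average, the prediction is already within a constant multiple of the tolerance.

\begin{proposition}\label{prop:outer}
Let Assumption~\ref{asm:cohypo} hold, and suppose that every subproblem in Algorithm~\ref{alg:main} has an exact solution. For any routine $\Solve$ whose outputs satisfy \eqref{eq:sub}, we have:
\begin{enumerate}[(a)]
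\item $\|v_k\|\le2R/t_k$ for all $k\ge1$;
\item $r_0\le2R$, and $r_k\le4\beta_kR$ as soon as $(z_k,v_k)$ has been computed;
\item $\sum_{k=1}^N(r_k/\zeta_k)^2\le1032N$ after $N$ completed iterations.
\end{enumerate}
\end{proposition}

\section{Convergence analysis}

We begin with the first-order result, which places no upper bound on $\rho L_1$.

\begin{theorem}\label{thm:first}
Let Assumptions~\ref{asm:cohypo} and~\ref{asm:L1} hold, with $\kappa=\rho L_1\ge1$.
\begin{enumerate}[(a)]
\item Algorithm~\ref{alg:main} with Option (I) returns an $\varepsilon$-solution of \eqref{eq:minmax}, and its number of first-order calls is
\[
\bigO\Bigl(\kappa\log(2\kappa)\Bigl(\kappa+\frac{L_1R}{\varepsilon}\Bigr)\Bigr).
\]
\item If Assumption~\ref{asm:L2} also holds, the variant described in Appendix~\ref{app:first} returns an $\varepsilon$-solution, and its number of gradient evaluations is
\[
\bigO\Bigl(\frac{L_1R}{\varepsilon}+\kappa^2\log(2\kappa)\bigl(1+(\rho L_2R)^2\bigr)\Bigr).
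\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
There are $\bigO(1+R/(\rho\varepsilon))$ outer iterations, each with $\eta_kL_1=\bigO(\kappa)$. By Propositions~\ref{prop:solverI} and~\ref{prop:outer}(c), their average cost is $\bigO(\kappa^2\log(2\kappa))$. This gives (a). With a Lipschitz Hessian, each subproblem after the first $\bigO(1+(\rho L_2R)^2)$ agrees with its linearization to within the tolerance. A Chebyshev polynomial then solves it at an average cost of $\bigO(\kappa)$ gradients, which gives (b). The full proof is in Appendix~\ref{app:first}.
\end{proof}

Deterministic first-order methods need $\Omega(L_1R/\varepsilon)$ calls on unconstrained convex-concave problems in high dimension \cite{YR21}. These problems satisfy \eqref{eq:cohypo} for every $\rho$. Hence the dependence on $\varepsilon$ in (a) is optimal, and the leading term in (b) is optimal up to an absolute constant.

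The second-order result does not use Assumption~\ref{asm:L1}.

\begin{theorem}\label{thm:second}
Let $F:\R^d\to\R^d$ be any operator satisfying Assumptions~\ref{asm:cohypo} and~\ref{asm:L2}, with $\rho\ge0$ arbitrary. Algorithm~\ref{alg:main} with Option (II) satisfies $\|F(z_k)\|\le2L_2R^2/k^{2.5}$. It returns an $\varepsilon$-solution after
\[
\bigO\Bigl(1+(\rho L_2R)^2+\Bigl(\frac{L_2R^2}{\varepsilon}\Bigr)^{2/5}\Bigr)
\]
second-order calls and linear systems in total.
\end{theorem}

\begin{proof}[Proof Sketch]
The rate is Proposition~\ref{prop:outer}(a). The parameters are chosen so that $\eta_kL_2r_k=\bigO(\rho L_2r_k+r_k/\zeta_k)$. Over $N$ iterations, the squares of the first terms sum to $\bigO((\rho L_2R)^2)$, and those of the second terms sum to $\bigO(N)$. It remains to apply Proposition~\ref{prop:solverII}. The full proof is in Appendix~\ref{app:second}.
\end{proof}

Deterministic second-order methods need $\Omega((L_2R^2/\varepsilon)^{2/5})$ calls on unconstrained monotone equations in high dimension \cite{JY26}. The leading term in Theorem~\ref{thm:second} is therefore optimal for every $\rho$. For $\rho=0$, the theorem recovers the unconstrained case of the second-order bound in \cite{ZCP26}.

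\begin{remark}
The bound in Theorem~\ref{thm:first}(a) can be attained without knowing $\rho$. Run the method with the guesses $2^j/L_1$ for $j=0,1,\dots$, and abort each run at its guaranteed budget. The budgets grow geometrically, and a returned pair is an $\varepsilon$-solution whether or not the guess was valid.
\end{remark}

\section{Lower bounds}\label{sec:lower}

Theorem~\ref{thm:first} uses two properties: inequality \eqref{eq:cohypo} holds between all pairs of points, and $SF$ is a gradient. If either one is dropped, the threshold $1/L_1$ returns. Both proofs are in Appendix~\ref{app:lower}.

A \emph{local oracle} is one that gives the same answer on any two functions that agree near the query point. It may, for instance, return all derivatives that exist there.

\begin{theorem}\label{thm:minty}
Let $L_1,R>0$ and $m\ge1$. Consider a randomized algorithm that makes at most $T$ queries to a local oracle and outputs $\hat z$. There is an unconstrained problem \eqref{eq:minmax} with $d_x=m+1$ and $d_y=1$ such that:
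\begin{enumerate}[(a)]
\item $F$ is $L_1$-Lipschitz and has a zero $z^*$ with $\|z^*\|=R$;
\item $\ip{F(z)}{z-z^*}\ge-\frac1{L_1}\|F(z)\|^2$ for all $z$;
\item $\|F(\hat z)\|\ge L_1R/24$ with probability at least $1-(T+1)e^{-3m/8}$.
\end{enumerate}
\end{theorem}

Weak Minty problems with $\rho<1/L_1$ have dimension-free polynomial first-order complexity \cite{AKW24}. Theorem~\ref{thm:minty} shows that this range is exactly the tractable one.

The second limitation is a version of the classical stagnation of Krylov methods on orthogonal matrices \cite{NRT92}.

\begin{proposition}\label{prop:operator}
For an orthogonal matrix $U$, the operator $F(z)=L_1(Uz-Re_1)$ on $\R^d$ is $L_1$-Lipschitz and $(1/L_1)$-cohypomonotone, and its zero has norm $R$. For every randomized algorithm that uses $T<d$ evaluations of $F$, there is a $U$ for which $\Pr[\|F(\hat z)\|\le L_1R/2]\le4(T+1)/(3d)$.
\end{proposition}

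For general operators with $\rho\ge1/L_1$, Theorem~\ref{thm:second} thus gives a dimension-free guarantee on a class where operator evaluations alone give none.

\section{Conclusion and limitations}

Cohypomonotone min-max problems can be solved at the optimal rate in $\varepsilon$ for every value of $\rho$, by first-order methods and, in the unconstrained case, by second-order methods. The threshold $1/L_1$ is exact for the weak Minty condition and for first-order methods on general operators.

We do not know whether the factor $\kappa\log(2\kappa)$ in Theorem~\ref{thm:first}(a) or the additive terms in our bounds are necessary. The methods take $R$ and a Lipschitz constant as input, use exact oracles, and have large absolute constants that we did not optimize. As elsewhere in this literature, they find stationary points, which need not be local minimax points. Finally, the functions in Theorem~\ref{thm:minty} do not have a Lipschitz Hessian, so that theorem leaves open the weak Minty threshold under Assumption~\ref{asm:L2}.

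\begin{thebibliography}{99}\small

\bibitem{YR21} T. Yoon and E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $O(1/k^2)$ rate on squared gradient norm. \emph{ICML}, 2021.

\bibitem{MS12} R. D. C. Monteiro and B. F. Svaiter. Iteration-complexity of a Newton proximal extragradient method for monotone variational inequalities and inclusion problems. \emph{SIAM J. Optim.}, 2012.

\bibitem{JKJSM24} R. Jiang, A. Kavis, Q. Jin, S. Sanghavi, and A. Mokhtari. Adaptive and optimal second-order optimistic methods for minimax optimization. \emph{NeurIPS}, 2024.

\bibitem{ZWZ26} H. Zhang, W. Wu, C. Zhang, C. Fang, H. Li, and Z. Lin. Matching higher-order oracle complexity for smooth monotone variational inequalities. arXiv:2609.13462, 2026.

\bibitem{ZCP26} X. Zhang, L. Chen, L. Pan, C. Liu, J. Yang, and J. Zhang. Optimal high-order methods for solving monotone variational inequalities. arXiv:2609.23557, 2026.

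\bibitem{JY26} R. Jiang and T. Yoon. Anchored extra-proximal methods: Optimal higher-order methods for monotone inclusion problems. arXiv:2609.30212, 2026.

\bibitem{LZZ26} Y. Li, H. Zhang, C. Zhang, W. Wu, C. Zheng, C. Fang, H. Li, and Z. Lin. Near-optimal higher-order oracle complexity for convex--concave minimax optimization. arXiv:2609.28246, 2026.

\bibitem{DSZ21} C. Daskalakis, S. Skoulakis, and M. Zampetakis. The complexity of constrained min-max optimization. \emph{STOC}, 2021.

\bibitem{CP04} P. L. Combettes and T. Pennanen. Proximal methods for cohypomonotone operators. \emph{SIAM J. Control Optim.}, 2004.

\bibitem{BMW21} H. H. Bauschke, W. M. Moursi, and X. Wang. Generalized monotone operators and their averaged resolvents. \emph{Math. Program.}, 2021.

\bibitem{DDJ21} J. Diakonikolas, C. Daskalakis, and M. I. Jordan. Efficient methods for structured nonconvex-nonconcave min-max optimization. \emph{AISTATS}, 2021.

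\bibitem{LK21} S. Lee and D. Kim. Fast extra gradient methods for smooth structured nonconvex-nonconcave minimax problems. \emph{NeurIPS}, 2021.

\bibitem{PLP22} T. Pethick, P. Latafat, P. Patrinos, O. Fercoq, and V. Cevher. Escaping limit cycles: Global convergence for constrained nonconvex-nonconcave minimax problems. \emph{ICLR}, 2022.

\bibitem{COZ24} Y. Cai, A. Oikonomou, and W. Zheng. Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion. \emph{ICML}, 2024.

\bibitem{AKW24} A. Alacaoglu, D. Kim, and S. J. Wright. Revisiting inexact fixed-point iterations for min-max problems: Stochasticity and structured nonconvexity. \emph{ICML}, 2024.

\bibitem{LJ25} T. Lin and M. I. Jordan. Perseus: A simple and optimal high-order method for variational inequalities. \emph{Math. Program.}, 2025.

\bibitem{VB23} A. Vyas and B. Bullins. Beyond first-order methods for non-convex non-concave min-max optimization. arXiv preprint, 2023.

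\bibitem{GTHG23} E. Gorbunov, A. Taylor, S. Horv\'ath, and G. Gidel. Convergence of proximal point and extragradient-based methods beyond monotonicity: The case of negative comonotonicity. \emph{ICML}, 2023.

\bibitem{ALW21} J. Abernethy, K. A. Lai, and A. Wibisono. Last-iterate convergence rates for min-max optimization: Convergence of Hamiltonian gradient descent and consensus optimization. \emph{ALT}, 2021.

\bibitem{Nes07} Yu. Nesterov. Modified Gauss--Newton scheme with worst case guarantees for global performance. \emph{Optim. Methods Softw.}, 2007.

\bibitem{PT20} B. Polyak and A. Tremba. New versions of Newton method: Step-size choice, convergence domain and under-determined equations. \emph{Optim. Methods Softw.}, 2020.

\bibitem{SA25} H. Shugart and J. M. Altschuler. Negative stepsizes make gradient-descent-ascent converge. arXiv preprint, 2025.

\bibitem{SS23} K. Sun and X. A. Sun. Algorithms for difference-of-convex programs based on difference-of-Moreau-envelopes smoothing. \emph{INFORMS J. Optim.}, 2023.

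\bibitem{GLWM23} B. Grimmer, H. Lu, P. Worah, and V. Mirrokni. The landscape of the proximal point method for nonconvex--nonconcave minimax optimization. \emph{Math. Program.}, 2023.

\bibitem{Rob92} S. M. Robinson. Normal maps induced by linear transformations. \emph{Math. Oper. Res.}, 1992.

\bibitem{NRT92} N. M. Nachtigal, S. C. Reddy, and L. N. Trefethen. How fast are nonsymmetric matrix iterations? \emph{SIAM J. Matrix Anal. Appl.}, 1992.

\bibitem{Nem92} A. S. Nemirovsky. Information-based complexity of linear operator equations. \emph{J. Complexity}, 1992.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Missing proofs in Section~\ref{sec:ideas}}\label{app:ideas}

\subsection{Proof of Lemma~\ref{lem:envelope}}

We use the following standard facts about proximal maps. The maps $z(\cdot)$ and $\alpha n(\cdot)$ are $1$-Lipschitz, and $n(q)\in H(z(q))$. If $h_i^\alpha$ is the Moreau envelope of $h_i$ with parameter $\alpha$, then $h^\alpha(q):=h_1^\alpha(q_x)-h_2^\alpha(q_y)$ has the Lipschitz gradient $Sn(q)$.

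Throughout this proof, $\Delta$ denotes the change in a quantity between two arguments $q$ and $q'$. The operator $\tilde F$ is $2L_1$-Lipschitz, so $W-I$ is $\frac18$-Lipschitz. By the contraction principle, $W$ is a bijection, and $\|\Delta W\|\ge\frac78\|\Delta q\|$. It follows that
\[
\|\Delta g\|\le\frac{9}{8\alpha}\|\Delta q\|\le\frac2\alpha\|\Delta W\|.
\]
For the graph pair $(z,v)=(z(q),F(z(q))+n(q))$, we have $z+\eta v-c=\eta Sg(q)$. Lemma~\ref{lem:expansive} therefore gives $\|\Delta z\|\le\eta\|\Delta g\|$. Since $W(q)=z(q)+\alpha Sg(q)$ and $\alpha\le\eta$, we obtain $\|\Delta W\|\le2\eta\|\Delta g\|$.

It remains to construct $\varphi$. Let $\tilde f(z)=f(z)+\frac1{2\eta}\ip{z-c}{S(z-c)}$, so that $\nabla\tilde f=S\tilde F$. Writing $z$, $n$ and $\tilde F$ for $z(q)$, $n(q)$ and $\tilde F(z(q))$, define
\[
E(q)=\tilde f(z)+h^\alpha(q)+\alpha\ip{Sn}{\tilde F}+\frac\alpha2\ip{S\tilde F}{\tilde F}.
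\]
The maps $z$, $n$ and $\tilde F$ are Lipschitz in $q$. Hence, up to an error bounded by a constant multiple of $\|\Delta q\|^2$, the change $\Delta E$ equals
\[
\ip{S\tilde F}{\Delta z}+\ip{Sn}{\Delta q}+\alpha\ip{S\tilde F}{\Delta n}+\alpha\ip{Sn}{\Delta\tilde F}+\alpha\ip{S\tilde F}{\Delta\tilde F}.
\]
Because $\Delta z+\alpha\Delta n=\Delta q$, this expression is $\ip{S(\tilde F+n)}{\Delta q+\alpha\Delta\tilde F}=\ip{g(q)}{\Delta W}$. As $\|\Delta q\|\le\frac87\|\Delta W\|$, the function $\varphi=E\circ W^{-1}$ is differentiable, with $\nabla\varphi(W(q))=g(q)$. \qed

\subsection{Proof of Proposition~\ref{prop:solverI}}

Take $\varphi,\mu,\Lambda$ from Lemma~\ref{lem:envelope} and $b,D,P$ from \eqref{eq:potential}. The two step sizes in \eqref{eq:solverI} are $\gamma:=\alpha/64=1/(32\Lambda)$ and $\sigma=\alpha/8$. Define
\[
a_j=W(q_j),\qquad \omega_j=W(\hat q_j)-b(a_j),\qquad \tilde D_j=g(q_j)-g(\hat q_j).
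\]
Then \eqref{eq:solverI} reads $q_{j+1}=q_j-\gamma\tilde D_j$ and $\hat q_{j+1}=\hat q_j-\omega_j$. We show that $V_j=P(a_j)+\Lambda\|\omega_j\|^2$ decreases geometrically.

Put $\Delta=a_{j+1}-a_j$. Lemma~\ref{lem:envelope} gives
\begin{equation}\label{eq:three}
\|\tilde D_j-D(a_j)\|\le\Lambda\|\omega_j\|,\qquad
\|\Delta+\gamma\tilde D_j\|\le\tfrac18\gamma\|\tilde D_j\|,\qquad
\|\Delta\|\le\tfrac98\gamma\|\tilde D_j\|.
\end{equation}
The tracking error satisfies
\[
\omega_{j+1}=\bigl[W(\hat q_j-\omega_j)-W(\hat q_j)+\omega_j\bigr]-\bigl[b(a_{j+1})-b(a_j)\bigr].
\]
Since $b$ is $\frac54$-Lipschitz, we get $\|\omega_{j+1}\|\le\frac18\|\omega_j\|+\frac{45}{32}\gamma\|\tilde D_j\|$. Using $(45/32)^2\le2$, we obtain
\begin{equation}\label{eq:track}
\|\omega_{j+1}\|^2\le\tfrac1{32}\|\omega_j\|^2+4\gamma^2\|\tilde D_j\|^2.
\end{equation}
Next, Proposition~\ref{prop:potential}(b), \eqref{eq:three} and Young's inequality give
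\begin{align*}
P(a_{j+1})-P(a_j)
&\le\ip{\tilde D_j}{\Delta}+\tfrac14\|\tilde D_j\|\|\Delta\|+\tfrac54\Lambda\|\omega_j\|\|\Delta\|+\tfrac43\Lambda\|\Delta\|^2\\
&\le-\tfrac{19}{32}\gamma\|\tilde D_j\|^2+\tfrac{45}{32}\Lambda\gamma\|\omega_j\|\|\tilde D_j\|+\tfrac{27}{16}\Lambda\gamma^2\|\tilde D_j\|^2\\
&\le-\tfrac{19}{32}\gamma\|\tilde D_j\|^2+\tfrac14\Lambda\|\omega_j\|^2+4\Lambda\gamma^2\|\tilde D_j\|^2.
\end{align*}
Adding $\Lambda$ times \eqref{eq:track} and using $\Lambda\gamma=\frac1{32}$, we find
\[
V_{j+1}-V_j\le-\frac{\|\tilde D_j\|^2}{96\Lambda}-\frac{23}{32}\Lambda\|\omega_j\|^2
\le-\frac{\|D(a_j)\|^2}{192\Lambda}-\frac\Lambda2\|\omega_j\|^2
\le-\frac{\mu^2}{480\Lambda^2}V_j.
\]
The second inequality uses $\|D(a_j)\|^2\le2\|\tilde D_j\|^2+2\Lambda^2\|\omega_j\|^2$, and the third uses Proposition~\ref{prop:potential}(c).

Initially $\omega_0=\sigma g(q_0)$, so $V_0\le\frac78\sigma\|g(q_0)\|^2$. Since $\Lambda/\mu=64\eta L_1$, Proposition~\ref{prop:potential}(a) yields
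\begin{equation}\label{eq:linear}
\|g(q_j)\|^2\le\frac73\Bigl(1-\frac1{480(64\eta L_1)^2}\Bigr)^j\|g(q_0)\|^2.
\end{equation}
If the iteration is continued indefinitely, then $g(q_j)\to0$, and $(q_j)$ is a Cauchy sequence by Lemma~\ref{lem:envelope}. Its limit $q^\sharp$ has $g(q^\sharp)=0$ and gives a graph pair with $z^\sharp+\eta v^\sharp=c$. This pair is unique by Lemma~\ref{lem:expansive}.

Finally, $g(q^\sharp)=0$ implies $q^\sharp=z^\sharp-\alpha\tilde F(z^\sharp)$. Hence $\|q_0-q^\sharp\|\le\frac98r$ and $\|g(q_0)\|\le\frac{81}{64\alpha}r\le21L_1r$. The bound on the number of calls follows from \eqref{eq:linear}. \qed

\subsection{Proof of Proposition~\ref{prop:solverII}}

Lemma~\ref{lem:expansive} gives $\|G(z)-G(z')\|\ge\|z-z'\|$. Thus $G$ is injective, has closed range, and satisfies $\|G'(z)^{-1}\|\le1$. Its range is also open by the inverse function theorem, so $G$ has a unique zero. Since $G'$ is $M$-Lipschitz, we have
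\begin{equation}\label{eq:taylor}
\|G(z+s)-G(z)-G'(z)s\|\le\tfrac M2\|s\|^2.
\end{equation}

The vector $s_j$ in \eqref{eq:LM} minimizes $\|G(p)+Js\|^2+4^j\|s\|^2$. Suppose that $2^j\ge Mr$. Comparing with $s=z^\sharp-p$ and using \eqref{eq:taylor}, we get
\[
\|G(p)+Js_j\|^2+4^j\|s_j\|^2\le\frac{M^2r^4}{4}+4^jr^2\le\frac54\cdot\frac{16^j}{M^2}.
\]
Another application of \eqref{eq:taylor} gives $M\|G(p+s_j)\|\le(\sqrt{5/4}+5/8)4^j\le2\cdot4^j$. The first stage therefore stops with $2^j\le\max\{1,2Mr\}$, at a point where $M\|G\|\le2+8M^2r^2$.

In the second stage, $\|G(z)\|>\zeta\ge1/M$, so $\theta=1/(M\|G(z)\|)$ is less than $1$. The step \eqref{eq:damped} has length at most $1/M$. By \eqref{eq:taylor}, the new residual is at most
\[
(1-\theta)\|G(z)\|+\frac1{2M}=\|G(z)\|-\frac1{2M}.
\]
Hence this stage takes at most $4+16M^2r^2$ steps. \qed

\subsection{Proof of Proposition~\ref{prop:outer}}

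Since $(1+s)^{5/2}\le1+3s$ for $0\le s\le1/48$, the parameters satisfy
\begin{equation}\label{eq:params}
\beta_k\le\tfrac12,\qquad t_k\le t_{k+1}\le(1+\beta_k/8)t_k,\qquad 2\rho\le\eta_k\le2\beta_kt_{k+1}.
\end{equation}
Define $w_k=z_k+\rho v_k$ and $u_k=z_0-w_k-t_kv_k$. We prove by induction that $\|u_k\|\le R$. For $k=1$, this is the guarantee \eqref{eq:sub} of the initial call.

\paragraph{Proof of (a).} Suppose that $\|u_k\|\le R$. Applying \eqref{eq:cohypo} with $(z^*,0)$ gives
\[
0\le\ip{v_k}{w_k-z^*}=\ip{v_k}{z_0-z^*-u_k}-t_k\|v_k\|^2,
\]
so $t_k\|v_k\|\le2R$. To complete the induction, write $\beta=\beta_k$ and set
\[
\tilde u=z_0-w_k-t_{k+1}v_k,\qquad \delta_k=t_{k+1}(v_{k+1}-v_k),\qquad e=z_{k+1}+\eta_kv_{k+1}-c_k.
\]
By \eqref{eq:params}, $\|\tilde u-u_k\|\le\beta R/4$, and therefore
\begin{equation}\label{eq:utilde}
\|\tilde u\|^2\le\|u_k\|^2+\tfrac9{16}\beta R^2.
\end{equation}
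The definitions of $\eta_k$ and $c_k$ give
\[
w_{k+1}-w_k=\beta(\tilde u-\delta_k)+e,\qquad u_{k+1}=(1-\beta)(\tilde u-\delta_k)-e.
\]
Condition \eqref{eq:cohypo} says that $\ip{\delta_k}{w_{k+1}-w_k}\ge0$, so
\begin{equation}\label{eq:mono}
\ip{\delta_k}{\tilde u-\delta_k}\ge-\|\delta_k\|\|e\|/\beta.
\end{equation}
Consequently,
\[
\|\tilde u-\delta_k\|^2=\|\tilde u\|^2-\|\delta_k\|^2-2\ip{\delta_k}{\tilde u-\delta_k}
\le\|\tilde u\|^2-\tfrac12\|\delta_k\|^2+2\|e\|^2/\beta^2.
\]
Convexity of the squared norm gives $\|u_{k+1}\|^2\le(1-\beta)\|\tilde u-\delta_k\|^2+\|e\|^2/\beta$. Combining these bounds with \eqref{eq:utilde} and $\|e\|^2\le\zeta_k^2=\beta^3R^2/16$, we obtain
\begin{equation}\label{eq:energy}
\|u_{k+1}\|^2+\tfrac14\|\delta_k\|^2\le(1-\beta_k)\|u_k\|^2+\beta_kR^2.
\end{equation}
In particular, $\|u_{k+1}\|\le R$.

\paragraph{Proof of (b).} In the initial call, Lemma~\ref{lem:expansive} gives $\|z^\sharp-z^*\|\le\|z_0-z^*\|$, so $r_0\le2R$. For $k\ge1$, let $(z^\sharp,v^\sharp)$ solve the $k$th subproblem exactly, and put $\delta^\sharp=t_{k+1}(v^\sharp-v_k)$. Inequality \eqref{eq:mono} applies to this pair with $e=0$ and gives $\|\delta^\sharp\|\le\|\tilde u\|\le2R$. Hence
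\[
r_k=\eta_k\|v^\sharp-v_k\|\le2\beta_k\|\delta^\sharp\|\le4\beta_kR.
\]

\paragraph{Proof of (c).} Divide \eqref{eq:energy} by $\beta_k$ and sum over $k$. Since $\beta_{k+1}^{-1}-1\le\beta_k^{-1}$ and $\beta_1=\frac12$, we obtain $\sum_{k=1}^N\|\delta_k\|^2/\beta_k\le4(N+1)R^2$.

Lemma~\ref{lem:expansive} gives $\|z_{k+1}-z^\sharp\|\le\zeta_k$, and we have $z_{k+1}-p_k=e-\eta_k(v_{k+1}-v_k)$. Thus $r_k\le2\zeta_k+2\beta_k\|\delta_k\|$, and
\[
\sum_{k=1}^N\frac{r_k^2}{\zeta_k^2}\le\sum_{k=1}^N\Bigl(8+\frac{128\|\delta_k\|^2}{\beta_kR^2}\Bigr)\le8N+512(N+1)\le1032N.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:first}}\label{app:first}

\paragraph{Proof of (a).} With $\lambda=0$, every call to $\Solve$ has $24\rho\le\eta\le49\rho$, so Proposition~\ref{prop:solverI} applies. The initial call has $r_0\le2R$ and tolerance $R$, so it costs $\bigO(\kappa^2\log(2\kappa))$. The $k$th call costs
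\[
\bigO\bigl(\kappa^2\log(2+49\kappa r_k/\zeta_k)\bigr)=\bigO\bigl(\kappa^2(\log(2\kappa)+r_k^2/\zeta_k^2)\bigr).
\]
By Proposition~\ref{prop:outer}(c), the initial call and the first $N$ iterations together cost
\begin{equation}\label{eq:costN}
\bigO\bigl(\kappa^2\log(2\kappa)(N+1)\bigr).
\end{equation}
By Proposition~\ref{prop:outer}(a), the algorithm stops after $N\le2R/(\rho\varepsilon)=2L_1R/(\kappa\varepsilon)$ iterations. Substituting into \eqref{eq:costN} proves (a).

\paragraph{Proof of (b).} The variant uses the solver \eqref{eq:solverI} for the initial call and until
\begin{equation}\label{eq:switch}
49\rho L_2R\sqrt{\beta_k}\le2^{-11}.
\end{equation}
This happens after $\bigO(1+(\rho L_2R)^2)$ iterations. By \eqref{eq:costN}, their cost is the additive term in (b).

We now describe the solver for the remaining iterations. Fix $k$ satisfying \eqref{eq:switch} and drop it from the notation. Let $G(z)=z+\eta F(z)-c$, $J=G'(p)$, $M=\eta L_2$ and $K=1+\eta L_1\le50\kappa$. Then $G$ is $K$-Lipschitz and $\|J^{-1}\|\le1$. Proposition~\ref{prop:outer}(b) and \eqref{eq:switch} give
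\[
Mr\le1,\qquad 8Mr^2\le128M\beta^2R^2\le\zeta/4.
\]
By \eqref{eq:taylor}, the Newton step $\bar s=-J^{-1}G(p)$ satisfies $\|\bar s\|\le r+Mr^2/2\le2r$.

We approximate $\bar s$ by the classical Chebyshev construction for linear equations \cite{Nem92}. For $j\ge1$, let $Q_j$ be the polynomial of degree $j$ defined by
\[
Q_j(K^2\sin^2\theta)=\frac{\sin((2j+1)\theta)}{(2j+1)\sin\theta}.
\]
It satisfies $Q_j(0)=1$. For $0\le t\le K$, it also satisfies $|Q_j(t^2)|\le1$ and $|tQ_j(t^2)|\le K/(2j+1)$. Write $1-Q_j(t)=t\tilde Q_j(t)$ and set
\[
s_j=(I-Q_j(J^\top J))\bar s=-\tilde Q_j(J^\top J)J^\top G(p).
\]
Then $\|s_j\|\le4r$ and $\|G(p)+Js_j\|=\|JQ_j(J^\top J)\bar s\|\le Kr/j$. Hence \eqref{eq:taylor} gives
\[
\|G(p+s_j)\|\le Kr/j+8Mr^2\le\zeta/2\qquad\text{whenever }j\ge4Kr/\zeta.
\]

Horner's rule computes $s_j$ with $2j-1$ products by $J=I+\eta S\nabla^2f(p)$ or $J^\top=I+\eta\nabla^2f(p)S$. We replace each product $\nabla^2f(p)s$ by $(\nabla f(p+\tau s)-\nabla f(p))/\tau$, whose error is at most $L_2\tau\|s\|^2/2$. The remaining Horner steps amplify this error by at most a known factor depending only on $j$, $K$ and $\eta$. We can therefore choose each $\tau>0$ so that the computed vector $\hat s_j$ satisfies $\|\hat s_j-s_j\|\le\zeta/(2K)$. This uses $\bigO(j)$ gradients and changes the residual by at most $\zeta/2$.

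The solver tries $j=1,2,4,\dots$ until $\|G(p+\hat s_j)\|\le\zeta$. Its cost is $\bigO(\kappa(1+r/\zeta))$. By Proposition~\ref{prop:outer}(c), these costs sum to $\bigO(\kappa N)=\bigO(L_1R/\varepsilon)$. \qed

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}

The proofs of Lemma~\ref{lem:expansive} and Propositions~\ref{prop:solverII} and~\ref{prop:outer} do not use the fact that $SF$ is a gradient. We first check the tolerance condition in Proposition~\ref{prop:solverII}. In the initial call, $(\rho+t_1)L_2R\ge48^{5/2}\ge1$. In iteration $k$, we have $\eta_kL_2\ge24(k+47)^{3/2}/R$, so $\eta_kL_2\zeta_k\ge24^{5/2}/4\ge1$.

Proposition~\ref{prop:outer}(a) now gives $\|F(z_k)\|\le2R/t_k\le2L_2R^2/k^{5/2}$. The algorithm therefore stops after $N\le(2L_2R^2/\varepsilon)^{2/5}$ iterations.

Since $r_0\le2R$, the initial call costs $\bigO(1+(\rho L_2R)^2)$. For $k\ge1$, we have
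\[
\eta_kL_2=\bigO\bigl(\rho L_2+(k+47)^{3/2}/R\bigr)=\bigO(\rho L_2+1/\zeta_k).
\]
By Proposition~\ref{prop:solverII}, the $N$ iterations cost
\[
\bigO\Bigl(N+\rho^2L_2^2\sum_{k=1}^Nr_k^2+\sum_{k=1}^N\frac{r_k^2}{\zeta_k^2}\Bigr)=\bigO\bigl(N+(\rho L_2R)^2\bigr).
\]
The last step uses parts (b) and (c) of Proposition~\ref{prop:outer} and $\sum_k\beta_k^2<\infty$. \qed

\section{Missing proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:minty}}

By replacing $f$ with $L_1R^2f(\cdot/R)$, it suffices to treat $L_1=R=1$. Write $x=(s,\xi)\in\R\times\R^m$. For $\xi^*\in\{\pm m^{-1/2}\}^m$, define
\[
\Psi(s,t)=\frac{(s+t)_+^2+(s-t)_+^2-s^2}{2},\qquad
\psi(\xi)=\frac{1-(1-4\|\xi-\xi^*\|^2)_+^3}{24}.
\]
Let $f(s,\xi,y)=\Psi(s,\psi(\xi))$ and $z^*=(0,\xi^*,0)$. Since $f$ does not depend on $y$, we have $F=\nabla f$. For $t\ge0$,
\begin{equation}\label{eq:Psi}
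\partial_s\Psi(s,t)=\max\{|s|,t\},\qquad 0\le\partial_t\Psi(s,t)\le2t.
\end{equation}
The function $\psi$ is $C^2$, and direct differentiation gives
\[
0\le\psi\le\tfrac1{24},\qquad \|\nabla\psi\|\le\tfrac12,\qquad \|\nabla^2\psi\|\le1,\qquad \ip{\nabla\psi(\xi)}{\xi-\xi^*}\ge0.
\]

\paragraph{Proof of (a).} Since $\psi(\xi^*)=0$, \eqref{eq:Psi} gives $F(z^*)=0$. On the regions $s<-\psi$, $|s|<\psi$ and $s>\psi$, the function $f$ equals $-s^2/2$, $s\psi+\psi^2/2$ and $s^2/2+\psi^2$, respectively. Its Hessians in $(s,\xi)$ on these regions are
\[
\begin{pmatrix}-1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&\nabla\psi^\top\\ \nabla\psi&\nabla\psi\nabla\psi^\top+(s+\psi)\nabla^2\psi\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&2\nabla\psi\nabla\psi^\top+2\psi\nabla^2\psi\end{pmatrix}.
\]
The first and third have norm $1$. The second has norm at most $\frac12+\frac14+\frac1{12}<1$. The gradient is locally Lipschitz, and the three regions cover the space up to a null set. Hence $F$ is $1$-Lipschitz.

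\paragraph{Proof of (b).} By \eqref{eq:Psi} and the last property of $\psi$,
\[
\ip{F(z)}{z-z^*}=s\,\partial_s\Psi+\partial_t\Psi\,\ip{\nabla\psi(\xi)}{\xi-\xi^*}\ge-(\partial_s\Psi)^2\ge-\|F(z)\|^2.
\]

\paragraph{Proof of (c).} On the open set where $\|\xi-\xi^*\|>\frac12$, the function $f$ equals $f_0=\Psi(s,\frac1{24})$, which does not depend on $\xi^*$. On this set, \eqref{eq:Psi} gives $\|F\|\ge\frac1{24}$.

Choose $\xi^*$ uniformly at random. For a fixed $\xi$, the event $\|\xi-\xi^*\|\le\frac12$ implies $\xi\ne0$ and
\[
\ip{\xi}{\xi^*}\ge\tfrac12\bigl(\|\xi\|^2+\tfrac34\bigr)\ge\tfrac{\sqrt3}{2}\|\xi\|.
\]
By Hoeffding's inequality, it has probability at most $e^{-3m/8}$.

Fix the random seed of the algorithm and run it on $f_0$. This produces at most $T$ queries and one output, none of which depends on $\xi^*$. With probability at least $1-(T+1)e^{-3m/8}$, all these points satisfy $\|\xi-\xi^*\|>\frac12$. In that case, locality implies that the run on $f$ is identical, and $\|F(\hat z)\|\ge\frac1{24}$. Averaging over the seed shows that some fixed $\xi^*$ satisfies (c). \qed

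\subsection{Proof of Proposition~\ref{prop:operator}}

We have $\|F(z)-F(z')\|=L_1\|z-z'\|$, so the Cauchy--Schwarz inequality gives \eqref{eq:cohypo} with $\rho=1/L_1$. The zero of $F$ is $RU^\top e_1$.

Draw $U$ from the Haar measure and treat the output as query number $T+1$. Orthonormalize the queries in order, inserting a new direction whenever a query lies in the span of the previous directions. This gives vectors $o_1,\dots,o_{T+1}$, where $o_i$ is determined by the seed and by $Uo_1,\dots,Uo_{i-1}$. Given these data, $Uo_i$ is uniform on the unit sphere orthogonal to the earlier images.

Thus the images span a uniformly random subspace of dimension $T+1$, and its orthogonal projector $\Pi$ satisfies $\mathbb E\|\Pi e_1\|^2=(T+1)/d$. Since $U\hat z$ lies in this subspace,
\[
\|F(\hat z)\|^2\ge L_1^2R^2\bigl(1-\|\Pi e_1\|^2\bigr).
\]
Hence $\|F(\hat z)\|\le L_1R/2$ requires $\|\Pi e_1\|^2\ge\frac34$. Markov's inequality and averaging over $U$ complete the proof. \qed

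\end{document}
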